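\documentclass[11pt]{amsart}

\usepackage{amsfonts, amssymb, amsmath, amsthm}
\usepackage{indentfirst}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Exa}[equation]{Example}
\newtheorem{Rmk}[equation]{Remark}

\newcommand{\SL}{\mathrm{SL}_2(\mathbb Z)}

\begin{document}

\title[A Short Proof of Zagier Duality]{A Short Proof of Zagier Duality for Weakly Holomorphic Modular Forms with Sign Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this note, we give a short proof of Y.~Zhang's theorem that the canonical bases of weakly holomorphic modular forms with $\epsilon$-condition satisfy Zagier duality. A Fourier transform on $(\mathbb Z/N\mathbb Z)^2$ replaces the isomorphism with modular forms for Weil representations, and the pigeonhole principle replaces Borcherds's obstruction theorem. One argument covers all primitive quadratic characters and all integral weights, including weight one.
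\end{abstract}

\maketitle

\section*{Introduction}

\noindent
Let $\chi$ be a primitive quadratic Dirichlet character of conductor $N$ and let $k\in\mathbb Z$. A sign vector $\epsilon$ singles out a space $A^\epsilon(N,k,\chi)$ of weakly holomorphic modular forms, and row reduction gives this space a canonical basis $f_m=\sum_n a_m(n)q^n$. If $f'_d=\sum_n b_d(n)q^n$ is the canonical basis for the weight $2-k$ and the dual sign vector, then Zagier duality is the identity
\[a_m(-d)=-b_d(-m).\]

The prototype, in weights $1/2$ and $3/2$, is in \cite{Zagier}. The identity above is due to Rouse \cite{Rouse} for $N=5,13,17$, with a simpler proof by Choi \cite{Choi}, and to Duke and Jenkins \cite{DJ} for $N=1$. Zhang \cite[Theorem 5.7]{Z2} proved it for $8\nmid N$ and $k\leq 0$ by computing a residue at each cusp of $X_0(N)$. He later gave an easier proof \cite[Theorem 2.2]{Z3}, which allows $8\mid N$ and is the simplest one known to us. It pairs two vector-valued forms, as Cho and Choie \cite{CC} did, so that only one residue occurs. Griffin, Jenkins and Molnar \cite{GJM} obtained a very general duality for spaces defined by conditions at the cusps, by means of Borcherds's obstruction theorem \cite[Theorem 3.1]{Borcherds}.

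All the work in Zhang's proofs goes into two facts. The first is the relation
\[\sum_n s(n)a_m(n)b_d(-n)=0,\qquad s(n)=2^{\omega((n,N))}.\]
In \cite{Z3} it comes from an isomorphism between $A^\epsilon(N,k,\chi)$ and a space of modular forms for a Weil representation \cite{BB,Z1,Z2}. That isomorphism is verified cusp by cusp and separately for each type of $2$-adic Jordan component, using Gauss sums, Atkin--Lehner operators and Scheithauer's formulas \cite{Scheithauer}. The second fact is that only two terms of the sum survive. It is deduced from Borcherds's theorem, hence from Serre duality for vector bundles, through the same isomorphism.

We prove both facts directly and use none of these tools. The translates of a modular form under $\SL$ are indexed by $(\mathbb Z/N\mathbb Z)^2$, and the $\epsilon$-condition says that they form an eigenvector of a Fourier transform at each prime $p\mid N$. On the $n$-th coefficients, this transform exchanges two complementary parts of the index set when $p\mid n$. This produces the factor $s(n)$ and gives the first fact. The first fact shows that the orders of forms of weight $k$ are disjoint from the negatives of the orders in weight $2-k$. Counting over all sign vectors at once, we find that these two sets leave no admissible integer out, and this gives the second fact. Apart from basic facts on modular forms, we quote only the classical dimension formula for $\Gamma_0(N)$, in which no sign vector appears. Even there, Riemann's inequality would suffice (Remark \ref{Riemann}).

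Several ingredients are old. Reading off the duality from a constant term in weight two is Kaneko's idea (see \cite{Zagier}). The Fourier transform is the usual intertwining operator for the principal series of $\mathrm{SL}_2$, which it splits at a quadratic character (compare \cite{GGP}). The description of the $\epsilon$-spaces as eigenspaces, in terms of Hecke and Atkin--Lehner operators, is found in \cite{Krieg,BB,Z1}. Our count is modelled on the Weierstrass gap theorem, and explicit lists of gaps play the same role for prime level in \cite{JM}.

The note is arranged as follows. Section 1 contains the notation and the dimension formula. Section 2 is linear algebra on $(\mathbb Z/N\mathbb Z)^2$, and Section 3 applies it to modular forms. In Section 4, we count orders, prove the duality (Theorem \ref{Main}) and give an example of weight one.

\section{Preliminaries}

\noindent
We fix a real primitive Dirichlet character $\chi=\prod_{p}\chi_p$ of conductor $N\geq 1$. The letter $p$ always denotes a prime divisor of $N$, and $N_p$ is the largest power of $p$ dividing $N$. Primitivity will be used only in the following form: for each $p$ there is a unit $\lambda_p$ modulo $N$ with
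\[\lambda_p\equiv 1 \bmod N/p,\qquad \chi(\lambda_p)=-1.\]
We write $e(z)=e^{2\pi iz}$, $q=e(\tau)$ and $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. For $M=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL$ we put $(f|_kM)(\tau)=(c\tau+d)^{-k}f(M\tau)$.

As in \cite{Z2}, $A(N,k,\chi)$ is the space of weakly holomorphic modular forms of weight $k$ and character $\chi$ on $\Gamma_0(N)$, with poles allowed at every cusp. It contains the spaces $M(N,k,\chi)$ of holomorphic forms and $S(N,k,\chi)$ of cusp forms. We assume $\chi(-1)=(-1)^k$, since otherwise all of them are zero. The \emph{order} of a nonzero form $\sum_n a(n)q^n$ is the least $n$ with $a(n)\neq0$.

A \emph{sign vector} is a family $\epsilon=(\epsilon_p)_{p\mid N}$ of signs, and its dual is given by $\epsilon_p^*=\chi_p(-1)\epsilon_p$. An integer $n$ is an \emph{$\epsilon$-integer} if $\chi_p(n)\neq-\epsilon_p$ for all $p$; equivalently, $-n$ is an $\epsilon^*$-integer. The space $A^\epsilon(N,k,\chi)$ consists of the forms in $A(N,k,\chi)$ whose coefficients are supported on $\epsilon$-integers.

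Let $s(n)=2^{\omega((n,N))}$, where $\omega$ counts distinct prime divisors. Then $n$ is an $\epsilon$-integer for exactly $s(n)$ sign vectors $\epsilon$, and the Chinese remainder theorem gives
\begin{equation}\label{Index}
\mu:=\sum_{n\bmod N}s(n)=N\prod_{p\mid N}\Bigl(1+\frac1p\Bigr)=[\SL:\Gamma_0(N)].
\end{equation}

The dimension formula \cite[Th\'eor\`eme 1]{CO} states that for every integer $w$ with $(-1)^w=\chi(-1)$,
\[\dim S(N,w,\chi)-\dim M(N,2-w,\chi)=\frac{(w-1)\mu}{12}+c(w),\]
where $c(w)$ depends only on $N$, $\chi$ and $w \bmod 12$. Let $t$ be an integer with $12t>|k|+2$, and subtract the formula for $w=2-k-12t$ from the one for $w=2-k+12t$. Holomorphic forms of negative weight vanish, so
\begin{equation}\label{Dimension}
\dim M(N,k+12t,\chi)+\dim S(N,2-k+12t,\chi)=2t\mu.
\end{equation}

\section{Fourier Transforms and Sign Vectors}

\noindent
Let $X=(\mathbb Z/N\mathbb Z)^2$, viewed as the set of row vectors $x=(x_1,x_2)$, and put $[y,x]=y_1x_2-y_2x_1$. Let $V$ be the space of functions $\alpha\colon X\to\mathbb C$ such that $\alpha(ux)=\chi(u)\alpha(x)$ for all units $u$. It carries the bilinear form $\langle\alpha,\beta\rangle=\sum_x\alpha(x)\beta(x)$. For $n\in\mathbb Z$, let
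\[V_n=\{\alpha\in V\colon \alpha(xT)=e(n/N)\alpha(x)\text{ for all }x\}.\]
For $\alpha\in V_n$, a unit $u$ and any $b$, we then have
\begin{equation}\label{Orbit}
\alpha(u,ub)=\chi(u)e(nb/N)\alpha(1,0).
\end{equation}

We attach two operators to each $p$. The first, $E_p$, is multiplication by the characteristic function of $\{x\colon p\nmid x_1\}$; it preserves $V$ and each $V_n$. The second is the Fourier transform
\begin{equation}\label{Fourier}
\Phi_p\alpha(x)=\frac1{N_p}\sum_{\substack{y\in X\\ y\equiv x \bmod N/N_p}}e\bigl([y,x]/N\bigr)\alpha(y).
\end{equation}
In this sum $[y,x]\equiv0\bmod N/N_p$, so the kernel depends only on $x$ and $y$ modulo $N_p$. Thus both operators act only on the $p$-th factor of $X=\prod_p(\mathbb Z/N_p\mathbb Z)^2$, and operators attached to different primes commute.

\begin{Lem}\label{Formal}
The operator $\Phi_p$ is an involution, commutes with the action of $\SL$ on $X$, and preserves $V$ and each $V_n$. For $\alpha,\beta\in V$,
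\[\langle\alpha,\Phi_p\beta\rangle=\chi_p(-1)\langle\Phi_p\alpha,\beta\rangle,\qquad \Phi_p\overline\alpha=\chi_p(-1)\overline{\Phi_p\alpha}.\]
\end{Lem}
\begin{proof}
We have $\Phi_p^2=1$ by the identity $[y,x]+[z,y]=[y,x-z]$ and orthogonality of characters. The second claim follows from $[yM,xM]=[y,x]$. Given a unit $u$, let $v\equiv u^{-1}\bmod N_p$ and $v\equiv u\bmod N/N_p$. Substituting $vy$ for $y$ gives $\Phi_p\alpha(ux)=\chi(v)\Phi_p\alpha(x)$, and $\chi(v)=\chi(u)$ because $\chi_p$ is real. So $V$ is preserved, and hence so is $V_n$. Finally, transposing or conjugating the kernel changes the sign of $[y,x]$. We restore it by negating the $p$-component of the summation variable, at the cost of a factor $\chi_p(-1)$.
\end{proof}

\begin{Lem}\label{Local}
Let $\alpha\in V_n$.

(1) If $p\nmid n$, then $E_p\alpha=\alpha$ and $\Phi_p\alpha(1,0)=\chi_p(n)\alpha(1,0)$.

(2) If $p\mid n$, then $\Phi_pE_p\alpha=(1-E_p)\Phi_p\alpha$.
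\end{Lem}
\begin{proof}
In \eqref{Fourier}, the substitution $y\mapsto yT^{N/N_p}$ fixes $y_1$ and multiplies the summand by $e((n-x_1y_1)/N_p)$. So the terms with a given $y_1$ add up to zero unless
\begin{equation}\label{Hyperbola}
x_1y_1\equiv n\bmod N_p.
\end{equation}

(1) If $p\mid x_1$, then $xT^{N/p}=x$, so $\alpha(x)=e(n/p)\alpha(x)$ and $\alpha(x)=0$. Hence $E_p\alpha=\alpha$. For $x=(1,0)$, condition \eqref{Hyperbola} leaves the $N_p$ vectors $y=(u,ub)$, where $u$ is the unit with $u\equiv n\bmod N_p$ and $u\equiv1\bmod N/N_p$, and $b\equiv0\bmod N/N_p$. By \eqref{Orbit}, each of them contributes
\[e(-ub/N)\chi(u)e(nb/N)\alpha(1,0)=\chi_p(n)\alpha(1,0).\]

(2) By \eqref{Hyperbola}, we have $E_p\Phi_pE_p=0$ on $V_n$. If $p$ divides both $x_1$ and $y_1$, then it divides $[y,x]$, so $y\mapsto\lambda_py$ fixes the kernel and changes the sign of $\alpha(y)$. Hence $(1-E_p)\Phi_p(1-E_p)=0$ as well, and $\Phi_pE_p=(1-E_p)\Phi_pE_p=(1-E_p)\Phi_p$ on $V_n$.
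\end{proof}

Let $V_n^\epsilon$ be the space of $\alpha\in V_n$ with $\Phi_p\alpha=\epsilon_p\alpha$ for all $p$, and let $\varphi$ be Euler's function.

\begin{Prop}\label{Pairing}
If $\alpha\in V_n^\epsilon$ and $\beta\in V_{-n}^{\epsilon^*}$, then
\[\langle\alpha,\beta\rangle=N\varphi(N)\,s(n)\,\alpha(1,0)\beta(1,0).\]
In particular, $\alpha(1,0)=0$ implies $\alpha=0$.
\end{Prop}
\begin{proof}
Let $\gamma\in V_n$ satisfy $\Phi_p\gamma=\epsilon_p\gamma$. If $p\mid n$, the two lemmas give
\[\langle E_p\gamma,\beta\rangle=\epsilon_p^*\langle E_p\gamma,\Phi_p\beta\rangle=\epsilon_p\langle\Phi_pE_p\gamma,\beta\rangle=\langle(1-E_p)\gamma,\beta\rangle,\]
that is, $\langle\gamma,\beta\rangle=2\langle E_p\gamma,\beta\rangle$. If $p\nmid n$, then $\gamma=E_p\gamma$. Since $E_p$ preserves the eigenspaces at the other primes, we may start from $\gamma=\alpha$ and treat the primes one after another. This gives
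\[\langle\alpha,\beta\rangle=s(n)\sum_{x\colon (x_1,N)=1}\alpha(x)\beta(x).\]
By \eqref{Orbit}, each of the $N\varphi(N)$ terms equals $\alpha(1,0)\beta(1,0)$. For the last assertion take $\beta=\overline\alpha$, which lies in $V_{-n}^{\epsilon^*}$ by Lemma \ref{Formal}.
\end{proof}

\section{Modular Forms and $\epsilon$-Condition}

\noindent
Let $f=\sum_na(n)q^n\in A(N,k,\chi)$ and put $F(\tau)=f(\tau/N)$. Then $F|_kM=\chi(u)F$ whenever the top row of $M\in\SL$ is $(u,0)$ modulo $N$. So for any $M\in\SL$, the function $F|_kM$ depends only on the top row $x\in X$ of $M$, and we denote it by $F_x$. The vectors $x$ that are not top rows are those divisible by some $p$, and for them we set $F_x=0$. Then
\begin{equation}\label{Family}
F_x|_kM=F_{xM},\qquad F_{ux}=\chi(u)F_x
\end{equation}
for all $M\in\SL$ and all units $u$. Consequently
\[F_x=\sum_{n\gg-\infty}\alpha_n(x)q^{n/N},\qquad\text{with }\alpha_n\in V_n\text{ and }\alpha_n(1,0)=a(n).\]
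We call the $\alpha_n$ the \emph{coefficient vectors} of $f$. The form $f$ is holomorphic at all cusps exactly when $\alpha_n=0$ for $n<0$, and it is a cusp form exactly when $\alpha_n=0$ for $n\leq0$.

Conversely, suppose that a family of holomorphic functions, meromorphic at $\infty$, satisfies \eqref{Family}. If $p$ divides $x$, then $\lambda_px=x$ and so $F_x=0$. The family therefore comes from the form $F_{(1,0)}(N\tau)\in A(N,k,\chi)$. By Lemma \ref{Formal}, applying $\Phi_p$ in the variable $x$ preserves \eqref{Family}. Thus the $\Phi_p$ act as commuting involutions on $A(N,k,\chi)$, and the coefficient vectors of $\Phi_pf$ are the $\Phi_p\alpha_n$.

\begin{Prop}\label{Eigenspace}
A form $f\in A(N,k,\chi)$ lies in $A^\epsilon(N,k,\chi)$ if and only if $\Phi_pf=\epsilon_pf$ for all $p$.
\end{Prop}
\begin{proof}
For $p\nmid n$, the $n$-th coefficient of $\Phi_pf-\epsilon_pf$ is $(\chi_p(n)-\epsilon_p)a(n)$, by Lemma \ref{Local}(1). So it is enough to check Hecke's lemma (compare \cite[Theorem 4.6.4]{Miyake}) that a form supported on multiples of $p$ is zero.

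Put $h=N/p$ and write $\lambda_p=1+ch$. The family of such a form satisfies $F_{(1,bh)}=F_{(1,0)}|_kT^{bh}=F_{(1,0)}$ for all $b$. Applying $\left(\begin{smallmatrix}1&0\\c&1\end{smallmatrix}\right)$ to the case $b=1$, we get
\[F_{(1,0)}=F_{(\lambda_p,h)}=-F_{(1,\lambda_p^{-1}h)}=-F_{(1,0)}.\qedhere\]
\end{proof}

\begin{Cor}\label{Residue}
Let $f=\sum_na(n)q^n\in A^\epsilon(N,k,\chi)$, with coefficient vectors $\alpha_n$.

(1) If $a(n)=0$, then $\alpha_n=0$.

(2) If $g=\sum_nb(n)q^n\in A^{\epsilon^*}(N,2-k,\chi)$, then $\sum_ns(n)a(n)b(-n)=0$.
\end{Cor}
\begin{proof}
By Proposition \ref{Eigenspace} we have $\alpha_n\in V_n^\epsilon$, so (1) follows from Proposition \ref{Pairing}. Let $(G_x)$ be the family of $g$, with coefficient vectors $\beta_n\in V_n^{\epsilon^*}$. By \eqref{Family}, $H=\sum_xF_xG_x$ has weight $2$ for $\SL$. Its constant term is $\int_\rho^{\rho+1}H\,d\tau$ with $\rho=e(1/3)$. This integral vanishes, because $\tau\mapsto-1/\tau$ preserves $H\,d\tau$ and exchanges the endpoints. On the other hand, by Proposition \ref{Pairing} the constant term is
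\[\sum_n\langle\alpha_n,\beta_{-n}\rangle=N\varphi(N)\sum_ns(n)a(n)b(-n).\qedhere\]
\end{proof}

\section{Zagier Duality}

\noindent
We first show that the orders in the two dual spaces are complementary.

\begin{Prop}\label{Orders}
For each sign vector $\epsilon$ and each $\epsilon$-integer $n$, exactly one of the following holds:

(a) $A^\epsilon(N,k,\chi)$ contains a form of order $n$;

(b) $A^{\epsilon^*}(N,2-k,\chi)$ contains a form of order $-n$.
\end{Prop}
\begin{proof}
If both held, the sum in Corollary \ref{Residue}(2) would have exactly one nonzero term. So at most one holds.

Let $t$ be any integer with $12t>|k|+2$, and let $\Omega$ be the set of all pairs $(\epsilon,n)$ such that $n$ is an $\epsilon$-integer and $-tN\leq n<tN$. By \eqref{Index}, $|\Omega|=2t\mu$. With $\Delta$ the discriminant function, put
\[P=\Delta(N\tau)^{-t}M(N,k+12t,\chi),\qquad Q=\Delta(N\tau)^{-t}S(N,2-k+12t,\chi).\]
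Multiplying a form by $\Delta(N\tau)$ multiplies each $F_x$ by $\Delta(\tau)$. Hence $P$ is the subspace of $A(N,k,\chi)$ where $\alpha_n=0$ for $n<-tN$, and $Q$ is the subspace of $A(N,2-k,\chi)$ where $\alpha_n=0$ for $n\leq-tN$. Both are stable under the commuting involutions $\Phi_p$. By Proposition \ref{Eigenspace}, they are the direct sums of their subspaces with $\epsilon$-condition:
\[P=\bigoplus_\epsilon P^\epsilon,\qquad Q=\bigoplus_\epsilon Q^{\epsilon^*}.\]

A nonzero form in $P^\epsilon$ or $Q^{\epsilon^*}$ has order less than $tN$. Otherwise, by Corollary \ref{Residue}(1), its product with $\Delta(N\tau)^{-t}$ would be a nonzero holomorphic form of negative weight. By row reduction, the number of distinct orders in a finite-dimensional space of forms equals its dimension. So at least $\dim P$ pairs in $\Omega$ satisfy (a), and at least $\dim Q$ pairs satisfy (b). No pair satisfies both, and $\dim P+\dim Q=|\Omega|$ by \eqref{Dimension}. Therefore every pair in $\Omega$ satisfies one of the two. As $t$ can be arbitrarily large, this proves the proposition.
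\end{proof}

\begin{Def}[{\cite[Definition 5.1]{Z2}}]
A form $f=\sum_na(n)q^n\in A^\epsilon(N,k,\chi)$ of order $m$ is \emph{reduced} if $a(m)=1/s(m)$ and $a(n)=0$ for every $n>m$ that is the order of a form in $A^\epsilon(N,k,\chi)$.
\end{Def}

\begin{Thm}\label{Main}
Let $k,m,d$ be integers and let $\epsilon$ be a sign vector. If
\[f_m=\sum_na_m(n)q^n\in A^\epsilon(N,k,\chi)\quad\text{and}\quad f'_d=\sum_nb_d(n)q^n\in A^{\epsilon^*}(N,2-k,\chi)\]
are reduced of orders $m$ and $d$, then $a_m(-d)=-b_d(-m)$.
\end{Thm}
\begin{proof}
Suppose $a_m(n)b_d(-n)\neq0$. Then $n$ is an $\epsilon$-integer and Proposition \ref{Orders} applies. In case (a) we have $n=m$ because $f_m$ is reduced, and in case (b) we have $n=-d$ because $f'_d$ is reduced. The same proposition shows that $m\neq-d$. So Corollary \ref{Residue}(2) reads
\[0=s(m)a_m(m)b_d(-m)+s(d)a_m(-d)b_d(d)=b_d(-m)+a_m(-d).\qedhere\]
\end{proof}

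\begin{Rmk}
Theorem \ref{Main} contains \cite[Theorem 5.7]{Z2} and \cite[Theorem 2.2]{Z3}, and adds the weight $k=1$. We also recover the completeness of the grid \cite[Remark 5.8]{Z2}. The bound $tN$ in the proof of Proposition \ref{Orders} applies to every nonzero form in either space, so finitely many row operations turn any such form into a reduced one of the same order. Now let $a_m(-d)\neq0$ with $-d>m$. Then (a) fails for $n=-d$, so (b) holds and $f'_d$ exists. The same is true with the two spaces exchanged.
\end{Rmk}

\begin{Rmk}\label{Riemann}
We used only the inequality $\geq$ in \eqref{Dimension}, and this needs no duality theorem. In the situation of Theorem \ref{Main}, put $g_1=f_m\Delta^t$ and $g_2=\Delta^{2t}j'/g_1$, where $j$ is the modular invariant. Let $D_1$ and $D_2$ be their divisors on $X_0(N)$ rounded down, except that for $D_2$ at a cusp we take the largest strictly smaller integer. The two spaces in \eqref{Dimension} are $g_1L(D_1)$ and $g_2L(D_2)$, and $D_1+D_2=\operatorname{div}(dj)+2t\operatorname{div}(\Delta)$ has degree $2g-2+2t\mu$, where $g$ is the genus. It remains to add Riemann's inequalities $\dim L(D_i)\geq\deg D_i+1-g$.
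\end{Rmk}

\begin{Exa}
Take $N=3$, $k=1$ and $\epsilon=+1$, so that $\epsilon^*=-1$. The space $M(3,1,\chi)$ is spanned by $\theta=\sum_{a,b\in\mathbb Z}q^{a^2+ab+b^2}$, and the first reduced forms in the two spaces are
\begin{align*}
f_0&=\tfrac12\theta=\tfrac12+3q+3q^3+3q^4+O(q^5),\\
f'_{-1}&=\theta\cdot\left(\frac{\eta(\tau)^{12}}{\eta(3\tau)^{12}}+3\right)=q^{-1}-3+254q^2-747q^3+O(q^5).
\end{align*}
Here $a_0(1)=3=-b_{-1}(0)$.
\end{Exa}

\end{document}
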